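\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symbolic depth functions of height two prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Trung proved that every asymptotically periodic positive function $\phi(t)$ has the form $\depth R/I^{(t)}$ for a homogeneous ideal $I$ in some polynomial ring $R$. They asked whether one can take $I$ of height two in $m+3$ variables, where $m=\max\phi$, and they expected $m+2$ variables to be too few.

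We show that $m+2$ variables suffice over every field. This number is optimal for every non-constant $\phi$. If the field is not algebraic over a finite field, then $I$ can even be chosen to be a geometrically prime ideal of height two. It follows that every asymptotically periodic positive function is also of the form $\pd I^{(t)}$, with no additive constant.
\end{abstract}

\subjclass[2020]{13C15, 13D02, 14H50}
\keywords{symbolic power, depth, projective dimension, prime ideal, space curve, Hankel determinant, linear recurrence}
\maketitle

\section*{Introduction}

Let $R$ be a standard graded polynomial ring over a field $k$, and let $I$ be a proper homogeneous ideal. The {\em symbolic power} $I^{(t)}$ is obtained from $I^t$ by discarding the embedded primary components. We call $\depth R/I^{(t)}$, $t\ge1$, the {\em symbolic depth function} of $I$. It is positive unless $\dim R/I=0$.

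For ordinary powers, H\`a, Nguyen, N.V.~Trung and T.N.~Trung \cite{HNTT} showed that every convergent non-negative function is a depth function, as Herzog and Hibi \cite{HH} had conjectured. The symbolic counterpart is due to Nguyen and Trung \cite[Theorem 6.1]{NT}: every positive function $\phi$ that is {\em asymptotically periodic}, that is, periodic for $t\gg0$, is a symbolic depth function over a purely transcendental extension of $k$.

Their ideal is assembled from many non-radical monomial ideals in disjoint sets of variables. The number of variables therefore grows with the period and the preperiod of $\phi$, even if $\phi$ only takes the values $1$ and $2$. For the same reason, $\pd I^{(t)}$ can be prescribed only up to an uncontrolled additive constant \cite[Theorem 6.3]{NT}. Nguyen and Trung asked whether a height two ideal in $\max\phi+3$ variables always suffices \cite[Question 6.5]{NT}, and they suggested that $\max\phi+2$ variables probably do not. The question is repeated in the survey \cite[Section 4]{HT}, together with the problem of describing the functions $\pd I^{(t)}$.

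Our main result is that $\max\phi+2$ variables do suffice, even for prime ideals. An ideal is {\em geometrically prime} if it remains prime under all extensions of the base field.
\medskip

\noindent{\bf Theorem \ref{prime}.}
{\em Let $k$ be a field that is not algebraic over a finite field. Let $\phi$ be an asymptotically periodic function with values in $\{1,\dots,m\}$, and let $R$ be the polynomial ring in $m+2$ variables over $k$. There is a homogeneous, geometrically prime ideal $P\subset R$ of height two such that $\depth R/P^{(t)}=\phi(t)$ for all $t\ge1$.}
\medskip

For instance, any asymptotically periodic set of positive integers is the set of $t$ for which $R/P^{(t)}$ is Cohen--Macaulay, where $P$ defines an integral curve in $\mathbb P^3_\QQ$. In contrast, the symbolic depth function of a radical monomial ideal always converges \cite[Theorem 3.3]{NT}. Height two primes were recently used by H\`a and T.N.~Trung \cite{HTr} to obtain irregular behavior of a different invariant, the regularity of symbolic powers.

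Our construction of primes needs an element of $k^*$ of infinite order, and we do not know whether Theorem \ref{prime} holds over finite fields. A second, independent construction covers all fields, at the price of a non-reduced structure.
\medskip

\noindent{\bf Theorem \ref{primary}.}
{\em Let $k$ be any field, and let $\phi$, $m$, $R$ be as above. There is a homogeneous ideal $I\subset R$, primary to the ideal generated by two variables, such that $\depth R/I^{(t)}=\phi(t)$ for all $t\ge1$.}
\medskip

These theorems solve both problems mentioned above for asymptotically periodic functions.
\medskip

\noindent{\bf Theorems \ref{variables} and \ref{pd}.}
{\em Over any field, the least number of variables in which a non-constant asymptotically periodic positive function $\phi$ is a symbolic depth function is $\max\phi+2$. An asymptotically periodic non-negative function is of the form $\pd I^{(t)}$ with $I\ne0$ if and only if it is identically zero or everywhere positive.}
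\medskip

We outline the proof of Theorem \ref{prime}. We first construct an ideal $J=(F,G)$ of two binary forms such that the initial ideal of each $J^t$ looks generic except at two small places. We then homogenize $J$ with a third variable and perturb $F$ and $G$. The obstruction to lifting $J^t$ along the perturbation is concentrated at one of the two places. There it is multiplication by a polynomial $\eta(t)$, whose coefficients are linear recurrence sequences in $t$ that we can prescribe. Perturbations of high order do not contribute to the obstruction for any $t$, so we can use them to make the ideal prime.

The powers of $F$ modulo $G$ play the role of the powers of a degree zero line bundle on a curve. This source of irregular behavior goes back to Zariski \cite{Za} and Cutkosky and Srinivas \cite{CS}. The non-generic places are blocks of a Pad\'e table in the sense of \cite{Gr}. The ideals of Theorem \ref{primary} are small modifications of a power of an ideal with two generators, a device also used in \cite[Section 4]{HH}.

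Section 1 constructs $F$ and $G$, and Section 2 describes the powers of $J$. Section 3 computes the symbolic depth function of the perturbed ideal. Theorems \ref{prime} and \ref{primary} are proved in Sections 4 and 5. Section 6 treats the number of variables and the projective dimension.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Residues of the powers of a polynomial}

In Sections 1--3 the field $k$ carries a non-trivial non-archimedean absolute value. In particular, it is infinite.

For $h\in k(v)$, let $\res h$ be the coefficient of $v^{-1}$ in the expansion of $h$ in $k((v^{-1}))$. A polynomial $G$ of degree $n$ defines a linear form $\rho_G(h)=\res(h/G)$ on $k[v]/(G)$. For $0\le d\le n$ we have
\begin{equation}\label{rem}
\deg(h\bmod G)<n-d\iff \rho_G(v^ih)=0\ \text{ for }0\le i<d.
\end{equation}
In particular, the pairing $\rho_G(gh)$ on $k[v]/(G)$ is non-degenerate. If $U,V$ are coprime and $V$ divides $h$, then
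\begin{equation}\label{split}
\rho_{UV}(h)=\rho_U(hV^{-1}).
\end{equation}
Both facts also hold over $k[\eps]$, $\eps^2=0$, if the moduli have invertible leading coefficients. For a linear form $\mu$ on $k[v]$ we write $h\mu$ for the form $g\mapsto\mu(hg)$, and we set
$$\Delta_d(\mu)=\det\big(\mu(v^{i+j})\big)_{0\le i,j<d}.$$

Fix integers $p,M\ge1$. Given $\omega_1,\dots,\omega_M\in k^*$, we call a function $c:\ZZ\to k$ {\em admissible} if $c(0)=c(-1)=0$ and
$$c(t)=b_1(t)\omega_1^t+\cdots+b_M(t)\omega_M^t$$
for some functions $b_i:\ZZ\to k$ of period $p$.

\begin{prop}\label{base}
Assume that $\omega_1,\dots,\omega_M$ are sufficiently close to $1$, in terms of $k$, $p$ and $M$. Then there are $\theta\in k^*$ and coprime $F,G\in k[v]$, with $\deg F<\deg G=n$ and $n\ge18$, such that the following hold for $\rho=\rho_G$.
\begin{enumerate}
\item[(i)] $\rho(F^s)=\rho(vF^s)=0$ for all $s\in\ZZ$.
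\item[(ii)] $\Delta_d(F^s\rho)\ne0$ for $s\neq0$ and $3\le d\le n-3$.
\item[(iii)] $\Delta_d(Q_tF^{1-t}\rho)\ne0$ for $t\ge2$ and $d=1,2$, where $Q_t$ is the quotient in the division of $F^t$ by $G$.
\item[(iv)] For every admissible $c$ there are $F_c,G_c\in k[v]$ with $\deg F_c\le n-2$, $\deg G_c\le n-1$ and
$$\rho_{G+\eps G_c}\big((F+\eps F_c)^{-t}\big)=\eps\,\theta^{-t}c(t)\quad\text{for all }t\in\ZZ.$$
\end{enumerate}
\end{prop}

\begin{proof}
Choose $a_1,\dots,a_M\in k^*$ with distinct $p$-th powers. Set $D=pM$ and $U_0=\prod_i(v^{3p}-a_i^p)$. Let $U_1,\dots,U_{D+1}$ be monic cubics such that $U_0,\dots,U_{D+1}$ are pairwise coprime, and let $\sigma_0,\dots,\sigma_{D+1},\tau\in k^*$. Put
$$U=U_0\cdots U_{D+1},\qquad N=\deg U=6D+3,\qquad W=\sum_i\sigma_iU/U_i.$$
Then $W\rho_U=\sum_i\sigma_i\rho_{U_i}$, and $W$ has an inverse $V_0$ modulo $U$ with $\deg V_0<N$. Set
$$V=V_0+\tau U,\qquad G=UV,\qquad n=2N,\qquad \chi=1-WV.$$
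We have $\deg\chi<n$, $\chi\equiv0\bmod U$ and $\chi\equiv1\bmod V$. Let $\zeta\in k[v]/(U)$ be $v^3/a_i$ modulo $v^{3p}-a_i^p$, and $1$ modulo $U_1\cdots U_{D+1}$. Then $\zeta^p=1$.
\medskip

\noindent{\bf Claim.} The cubics, the $\sigma_i$ and $\tau$ can be chosen such that, for all $j\in\ZZ$,
\begin{align}
\Delta_d(\zeta^jW\rho_U)&\ne0\quad\text{for }3\le d\le N,\label{gen1}\\
\Delta_d\big(\zeta^jW^2(\chi/U)\rho_U\big)&\ne0\quad\text{for }d=1,2.\label{gen2}
\end{align}

\begin{proof}[Proof of the Claim]
There are only finitely many conditions. Write $U_I=\prod_{i\in I}U_i$. If $1\in I\subseteq\{0,\dots,D\}$ and $r\in\{1,2\}$, then $\Delta_r(U_I^2\rho_{U_{D+1}})$ is a non-zero polynomial in the coefficients of the cubics. Indeed, over $\bar k$ we may let $U_{D+1}$ have three distinct roots, exactly $r$ of which are not roots of $U_I$. Then $U_I^2\rho_{U_{D+1}}$ is a combination of $r$ evaluations with non-zero coefficients, and $\Delta_r$ is a non-zero multiple of a squared Vandermonde determinant. We fix cubics, coprime as above, for which all these determinants are non-zero.

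Next we show that \eqref{gen1} is a non-zero polynomial in the $\sigma_i$. Write $d=3q+r$ with $0\le r\le2$. Let $I=\{1,\dots,q\}$ if $q\le D$, and $I=\{0,1,\dots,q-D\}$ otherwise. Then $\deg U_I=3q$. The form $\sum_{i\in I}\zeta^j\rho_{U_i}$ gives a non-degenerate pairing on $k[v]/(U_I)$, which settles the case $r=0$. If $r>0$, then $D+1\notin I$. Set $\sigma_i=1$ for $i\in I$, and $\sigma_i=0$ for $i\notin I\cup\{D+1\}$. Compute the determinant in the basis $1,\dots,v^{3q-1},U_I,\dots,v^{r-1}U_I$. The coefficient of $\sigma_{D+1}^r$ is a non-zero multiple of $\Delta_r(U_I^2\rho_{U_{D+1}})$, as required.

Since $\chi/U=(1-WV_0)/U-\tau W$, the coefficient of $\tau^d$ in \eqref{gen2} is, up to sign,
$$\Delta_d(\zeta^jW^3\rho_U)=\Delta_d\Big(\sum_i\sigma_i^3\zeta^j(U/U_i)^2\rho_{U_i}\Big).$$
This polynomial in the $\sigma_i$ is non-zero at $(0,\dots,0,1)$. So we can choose first the $\sigma_i$ and then $\tau$.
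\end{proof}

Let $\lambda\in k[v]/(U)$ be $\omega_i^{-1}\zeta$ modulo $v^{3p}-a_i^p$, and $1$ modulo $U_1\cdots U_{D+1}$. For $\theta\in k^*$, let $F$ be the polynomial of degree $<n$ with
$$F\equiv\theta\lambda \bmod U,\qquad F\equiv1\bmod V.$$
If $\deg h\le n-2$, then $\rho(h)=0$, and \eqref{split} gives
\begin{equation}\label{moment}
\rho(hF^s)=\rho_U\big(hW(\theta^s\lambda^s-1)\big)=\sum_i\sigma_i\rho_{U_i}\big(h(\theta^s\lambda^s-1)\big).
\end{equation}

(i) Let $h=1$ or $h=v$. The terms of \eqref{moment} with $i\ge1$ vanish because $U_i$ is a cubic and $\lambda\equiv1\bmod U_i$. The term with $i=0$ is the residue of $h$ times a rational function of $v^3$, so it vanishes too.

(ii) We let $\theta\to0$ and $\omega_i\to1$, keeping $U$ and $V$ fixed. All limits below are uniform in the exponents $s$ and $t$. Since $|\omega_i^s-1|\le|\omega_i-1|$, we have $\lambda^s-\zeta^s\to0$. Thus
$$\theta^s\lambda^s-1\to-1\quad(s>0),\qquad \theta^{-s}(\theta^s\lambda^s-1)-\zeta^s\to0\quad(s<0).$$
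Now \eqref{gen1} and \eqref{moment} give (ii) for $d\le N$, once $\theta$ and the $\omega_i-1$ are small. By \eqref{rem}, $\Delta_d(F^s\rho)=0$ if and only if $gF^s\equiv g'\bmod G$ for some non-zero $g,g'$ with $\deg g<d$ and $\deg g'<n-d$. This condition is invariant under $(d,s)\mapsto(n-d,-s)$, which gives (ii) for $d>N$.

(iii) Let $\Lambda_t$ be the polynomial of degree $<n$ that is $\lambda^t$ modulo $U$ and $0$ modulo $V$. These polynomials are uniformly bounded. We have $F=\chi+\theta\Lambda_1$ and $F^t=\chi+\theta^t\Lambda_t+GQ_t$. Hence, in $k[v]/(G^2)$,
\begin{equation}\label{quot}
\theta^{t-1}GQ_tF^{1-t}=\theta^{t-1}F-\theta^{t-1}(\chi+\theta^t\Lambda_t)F^{1-t}.
\end{equation}
Modulo $V^2$, the element $F^{1-t}=1+(1-t)(F-1)$ is bounded, so \eqref{quot} tends to $0$. Modulo $U^2$ we have $\chi^2=0$, and \eqref{quot} equals
$$\theta^{t-1}F-\chi\Lambda_1^{1-t}-\theta^t\Lambda_t\Lambda_1^{1-t}-(1-t)\theta^{t-1}\chi\Lambda_t\Lambda_1^{-t}.$$
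The eigenvalues of $\Lambda_1$ on $k[v]/(U^2)$ have absolute value $1$. By the Cayley--Hamilton theorem, all its integral powers are uniformly bounded there. So \eqref{quot} differs from $-\chi\zeta^{1-t}$ modulo $U^2$ by an element that tends to $0$. Dividing by $G$ and using \eqref{split}, we get
$$\theta^{t-1}Q_tF^{1-t}\rho+\zeta^{1-t}W^2(\chi/U)\rho_U\to0.$$
Thus (iii) follows from \eqref{gen2}.

(iv) The elements $1,\zeta,\dots,\zeta^{p-1}$ are linearly independent modulo each $v^{3p}-a_i^p$. Hence there is a linear form $\mu$ on $k[v]/(U)$ with $\mu(\lambda^{-t})=c(t)$ for all $t$. Write $\mu=-\Gamma W^2\rho_U$ with $\deg\Gamma<N$, and set $G_c=U\Gamma$. Let $F+\eps F_c$ be the polynomial of degree $<n$ that is $\theta\lambda$ modulo $U$ and $1$ modulo $V+\eps\Gamma$. The inverse of $V+\eps\Gamma$ modulo $U$ is $W-\eps\Gamma W^2$. As in \eqref{moment},
$$\rho_{G+\eps G_c}\big((F+\eps F_c)^{-t}\big)=\rho(F^{-t})+\eps\mu(\theta^{-t}\lambda^{-t}-1)=\eps\theta^{-t}c(t),$$
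by (i) and $c(0)=0$. This vanishes for $t=-1$, so $\deg F_c\le n-2$ by \eqref{rem}.
\end{proof}

By (i), $\Delta_3(F^s\rho)=-\rho(v^2F^s)^3$. Therefore
\begin{equation}\label{second}
\rho(v^2F^s)\neq0\quad\text{and}\quad\deg(F^s\bmod G)=n-3\qquad\text{for all }s\ne0.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Powers of a binary complete intersection}

We keep the data of Proposition \ref{base}. Let $S=k[Y,Z]$, and identify $S_j$ with $k[v]_{\le j}$ by $v=Y/Z$. Set $e=2n-4$. We regard $F,G,F_c,G_c$ as forms of degrees $e,n,e-1,n-1$, respectively. Then $F,G$ is a regular sequence. Let $J=(F,G)\subset S$.

A monomial $Y^iZ^{j-i}$ is {\em standard} for $J^t$ if no element of $(J^t)_j$ has $Y$-degree $i$. Every form $g$ is congruent modulo $J^t$ to a unique combination of standard monomials. This {\em normal form} has $Y$-degree at most $\deg_Yg$.

For a form $h=\sum_ih_iF^iG^{t-i}\in J^t$ with homogeneous $h_i$, and for an admissible $c$, define $\partial_ch$ by
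$$\sum_ih_i(F+\eps F_c)^i(G+\eps G_c)^{t-i}=h+\eps\,\partial_ch.$$
The $h_i$ are unique modulo $J$, so $\partial_ch$ is well defined modulo $J^t$.

\begin{prop}\label{stair}
Fix $t\ge1$. Set $j_0=et+n-3$ and $w=Y^2Z^{j_0-3}$.
\begin{enumerate}
\item[(i)] The standard monomials of degrees $j_0-1$, $j_0$ and $j_0+1$ are those with $Y$-degree in $\{0,1,2\}$, $\{1,2\}$ and $\{2\}$, respectively. There are none of higher degree. In particular, $Z^j\in J^t$ if and only if $j\ge j_0$.
\item[(ii)] If $0\ne h\in(J^t)_j$ and $l\ge1$, then every standard monomial of degree at least $j-l$ has $Y$-degree at most $\deg_Yh+2l$.
\item[(iii)] If $h\in J^t$ is a form with $\deg_Yh>0$, then the normal form of $\partial_ch$ has $Y$-degree at most $\deg_Yh+1$.
\item[(iv)] The coefficient of $w$ in the normal form of $\partial_cZ^{j_0}$ is $\kappa c(t)$, where $\kappa\in k^*$ does not depend on $c$.
\end{enumerate}
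\end{prop}

\begin{proof}
Write $[i]=\{0,\dots,i-1\}$, which is empty for $i\le0$. We index the degree $j$ by $d=et+n-1-j$. For $j\ge nt$, let $\Sigma_t(d)$ be the set of $Y$-degrees of the standard monomials of degree $j$. For $j<nt$ we have $(J^t)_j=0$, and we put $\Sigma_t(d)=[nt]$; this set contains the $Y$-degrees in question. We compute $\Sigma_t(d)$ from
\begin{equation}\label{rec}
(J^t)_j=F^tk[v]_{<n-d}+G\,(J^{t-1})_{j-n}.
\end{equation}
Note that $(J^{t-1})_{j-n}$ has index $d'=d-n+4$.
\smallskip

{\bf Case 1}: $d\le n-4$. Here $d'\le0$, so by induction on $t$ we have $(J^{t-1})_{j-n}=S_{j-n}$. By \eqref{rem} and \eqref{rec},
\begin{equation}\label{eqs}
(J^t)_j=\{g\in k[v]_{\le j}\mid \rho(v^igF^{-t})=0\text{ for }0\le i<d\}.
\end{equation}
Proposition \ref{base}(i), (ii) and \eqref{second} now give
$$\Sigma_t(d)=\emptyset\ \ (d\le0),\quad \Sigma_t(1)=\{2\},\quad\Sigma_t(2)=\{1,2\},\quad\Sigma_t(d)=[d]\ \ (3\le d\le n-4).$$
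This proves (i), because $j_0$ has index $2$.
\smallskip

{\bf Case 2}: $t=1$ and $d=n-3,n-2,n-1$. Formula \eqref{eqs} still holds and gives $\Sigma_1(n-3)=[n-3]$. Since $\deg_YF=n-3$, formula \eqref{rec} gives
$$\Sigma_1(n-2)=[n-3]\cup\{n-1\},\qquad\Sigma_1(n-1)=[n-3]\cup\{n-2,n-1\}.$$

{\bf Case 3}: $t\ge2$ and $d'=1,2,3$. We claim that $\Sigma_t(d)=[n-4+2d']$. The sum \eqref{rec} is direct, so its codimension in $S_j$ is $(n+d')-(4-d')$. It remains to show that any $g\in(J^t)_j$ with $\deg_Yg<n-4+2d'$ is zero. Write
$$g=F^tq+Gr=(F^t\bmod G)\,q+G(r+Q_tq),$$
where $\deg q\le3-d'$, and $\rho(v^irF^{1-t})=0$ for $i<d'$. The first summand on the right has degree $<n$ by \eqref{second}.

If $d'\le2$, then $r+Q_tq=0$. For $d'=1$ we also have $\deg_Yg\le n-3$, so $q$ is constant. In both cases $\deg q<d'$, and $\rho(v^iqQ_tF^{1-t})=0$ for $i<d'$. Hence $q=0$ by Proposition \ref{base}(iii), and $g=0$.

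If $d'=3$, then $q$ is constant and $\deg(r+Q_tq)\le1$. Applying $F^{1-t}\rho$ and Proposition \ref{base}(i), we get $q\,\rho(Q_tF^{1-t})=0$. Thus $q=0$ and $\deg r\le1$. Since $\Sigma_{t-1}(3)=[3]$, this forces $r=0$.
\smallskip

{\bf Case 4}: $d\ge n$. The first summand of \eqref{rec} is zero. Hence $\Sigma_1(d)=[n]$, and $\Sigma_t(d)=[n]\cup(n+\Sigma_{t-1}(d'))$ for $t\ge2$, where $d'\ge4$.
\smallskip

By induction on $t$, these cases give the following description. As $d$ increases by one, the cardinality of $\Sigma_t(d)$ increases by $0$, $1$ or $2$. Every $\Sigma_t(d)$ has the form $[i]$, except for two terms in each of two runs of consecutive terms
\begin{equation}\label{run}
[i-1],\quad[i],\quad[i]\cup\{i+2\},\quad[i]\cup\{i+1,i+2\},\quad[i+3].
\end{equation}
The first run has $i=0$. The second has $i=nt-3$, and its three middle terms lie in the degrees of the forms $G^{t-1}FZ^b$, $b=2,1,0$.

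Let $\alpha(d)$ be the least non-negative integer outside $\Sigma_t(d)$. Let $\beta(d)=\max\Sigma_t(d)$, with $\max\emptyset=-1$. Then $\beta$ is non-decreasing, and $\deg_Yh\ge\alpha(d)$ for $0\ne h\in(J^t)_j$. The description above shows the following.
\begin{enumerate}
\item[(a)] $\beta(d+1)-\alpha(d)\le1$, except at the three middle terms of \eqref{run}. There the difference is $2$ and $\alpha(d)=i$.
\item[(b)] $\beta(d+1)-\beta(d)\le2$, except at the second term of \eqref{run}, where the difference is $3$.
\item[(c)] At the first term of \eqref{run}, both differences are at most $1$.
\end{enumerate}

(ii) Consider the sum of $l$ terms
$$\beta(d+l)-\alpha(d)=\big(\beta(d+1)-\alpha(d)\big)+\sum_{s=1}^{l-1}\big(\beta(d+s+1)-\beta(d+s)\big).$$
Each term is either at most $2$, or equal to $3$ and directly preceded by a term that is at most $1$. So the sum is at most $2l$.

(iii) The form $\partial_ch$ has index $d+1$. By (a), we need only consider the case where $\deg_Yh=\alpha(d)=nt-3$ at a middle term of the second run. An element of least $Y$-degree in $(J^t)_j$ is unique up to a scalar, so we may take $h=G^{t-1}FZ^b$. Then
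$$\partial_ch=Z^b\big(G^{t-1}F_c+(t-1)G^{t-2}FG_c\big)$$
has $Y$-degree at most $nt-2$.

(iv) Write $h=Z^{j_0}=\sum h_iF^iG^{t-i}$, where $h_t\in S_{n-3}$. Modulo $G+\eps G_c$ we have
$$(1+\eps\partial_ch)(F+\eps F_c)^{-t}\equiv h_t.$$
Applying $\rho_{G+\eps G_c}$ and Proposition \ref{base}(iv), we obtain $\rho(F^{-t}\partial_ch)=-\theta^{-t}c(t)$. The form $F^{-t}\rho$ vanishes on $1$, on $v$, and on $(J^t)_{j_0-1}$ by \eqref{eqs}. So (iv) holds with $\kappa=-\theta^{-t}/\rho(v^2F^{-t})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Depth of perturbed complete intersections}

In this section we turn admissible functions into symbolic depth functions of prime ideals. We continue to assume that the $\omega_i$ are as in Proposition \ref{base}. Let $m\ge2$, let $a$ be a positive multiple of $3$, and set
$$A=k[u_1,\dots,u_{m-1}],\qquad R=A[x,y,z],\qquad H=R/(x^a,y^{10a},z^{27a}).$$

\begin{thm}\label{key}
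Let $\eta_1,\dots,\eta_r\in R$ be monomials of degree $8a$ that are divisible by $x^{2a/3}y^{20a/3}$. Let $c_1,\dots,c_r$ be admissible, and set $\eta(t)=\sum_\nu c_\nu(t)\eta_\nu$. There is a homogeneous, geometrically prime ideal $P\subset R$ of height two such that
$$\depth R/P^{(t)}=m-\pd_AH/\eta(t)H\quad\text{for all }t\ge1.$$
The symbolic depth function of $P$ does not change under extensions of $k$.
\end{thm}

\begin{proof}
Let $\Omega=R[x^{-1}]$. We embed $S$ in $\Omega$ by setting
$$X=x^a,\qquad Y=y^{10a}/x^a,\qquad Z=z^{9a}.$$
For general linear forms $\ell_1,\ell_2\in R$, consider the homogeneous elements
\begin{align*}
\widetilde F&=F+\sum_\nu X\eta_\nu F_{c_\nu}+x^{9ae-1}\ell_1,\\
\widetilde G&=G+\sum_\nu X\eta_\nu G_{c_\nu}+x^{9an-1}\ell_2.
\end{align*}
Set $\widetilde J=(\widetilde F,\widetilde G)\Omega$ and $P=\widetilde J\cap R$.
\medskip

{\bf Step 1}: $P$ is geometrically prime of height two.
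\smallskip

We use Bertini's theorem in the following form \cite[Th\'eor\`eme 6.3]{Jo}. Over an infinite field, a general hyperplane section of a geometrically integral affine variety of dimension at least two is geometrically integral of codimension one.

Set $x=1$. Then $\widetilde F$ is a fixed polynomial on $\mathbb A^{m+1}$ plus a general affine-linear function. Its zero scheme is a general hyperplane section of the graph of that polynomial, so it is geometrically integral of dimension $m\ge2$. The same argument applies to $\widetilde G$ on this hypersurface. The ring $\Omega/\widetilde J$ is the Laurent polynomial ring in $x$ over the coordinate ring of the resulting variety. This proves the assertion.

Since $\widetilde J$ is a prime complete intersection, its powers are primary. Hence
$$P^{(t)}=\widetilde J^t\cap R.$$
The same formula holds over any extension of $k$, which gives the last statement of the theorem.
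\medskip

{\bf Step 2}: A presentation of $C=\Omega/(R+\widetilde J^t)$ for a fixed $t$.
\smallskip

Let $\mathcal M$ be the set of monomials of $R$ outside $(x^a,y^{10a},z^{9a})$. Every monomial of $\Omega$ can be written uniquely as $\mu X^iY^lZ^{l'}$ with $\mu\in\mathcal M$, $i\in\ZZ$ and $l,l'\ge0$. It lies in $R$ if and only if $l\le i$. Let $B$ be the span of the monomials for which $Y^lZ^{l'}$ is standard for $J^t$. Normal forms do not raise the $Y$-degree. Therefore
$$\Omega=J^t\Omega\oplus B,\qquad R=I\oplus(B\cap R),$$
where $I=J^t\Omega\cap R$ is generated by the elements $h^*=X^{\deg_Yh}h$ for the non-zero forms $h\in J^t$. The module
$$C_0=\Omega/(R+J^t\Omega)\cong B/(B\cap R)$$
is free over $A$, and the monomials of $B$ outside $R$ form a $k$-basis of it.

Write
$$(\widetilde F,\widetilde G)=(F,G)+\sum_\nu\mu_\nu(F_\nu,G_\nu),\qquad(F_\nu,G_\nu)\in S_{e-\delta_\nu}\times S_{n-\delta_\nu},$$
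where $\mu_\nu\in xR$ is a monomial of degree $9a\delta_\nu$. The terms of the {\em first kind} have $\mu_\nu=X\eta_\nu$ and $\delta_\nu=1$. The terms of the {\em second kind} come from $\ell_1$ and $\ell_2$. They have $\delta_\nu\in\{e,n\}$, and $X^{2\delta_\nu+1}$ divides $\mu_\nu$. Multiply the $\nu$-th term by a new variable $T_\nu$, and let $\widetilde J_T\subset\Omega[T]$ be the ideal generated by the resulting pair.

Give $y$ weight $9$, $z$ weight $10$, and all other variables weight $0$. Then $Y$ and $Z$ have weight $90a$, while $\mu_\nu$ has weight less than $90a\delta_\nu$. So the two generators of $\widetilde J_T$ have top-weight forms $F$ and $G$, which form a regular sequence in $\Omega[T]$. The relations among the products $F^iG^{t-i}$ are generated by the relations $G\cdot F^{i+1}G^{t-i-1}=F\cdot F^iG^{t-i}$, and these also hold for the generators of $\widetilde J_T$. Hence the ideal of top-weight forms of $\widetilde J_T^t$ is $J^t\Omega[T]$. Induction on the weight gives
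$$\Omega[T]=\widetilde J_T^t\oplus B[T].$$
In the same way $\Omega=\widetilde J^t\oplus B$. Let $\pi_T$ and $\pi$ be the projections onto the second summands. They are $A$-linear and do not raise weights, and $\pi$ is obtained from $\pi_T$ by setting all $T_\nu=1$. Since $C\cong B/\pi(R)$, the $A$-module $C$ is the cokernel of
$$\bar\pi:\ I\xrightarrow{\ \pi\ }B\longrightarrow C_0.$$

{\bf Step 3}: The image of $\bar\pi$ is $R\,\eta(t)Xw$.
\smallskip

Let $0\ne h\in(J^t)_j$, and let $\mu\in R$ be a monomial. The constant term of $\pi_T(\mu h^*)$ is zero. To locate the other coefficients, we grade $\Omega$ by the group of Laurent monomials in the variables of $R$ modulo the powers of $Y/Z$. We give $T_\nu$ the degree of $Z^{\delta_\nu}/\mu_\nu$. Then $\widetilde J_T$ and $B[T]$ are graded, so $\pi_T$ preserves degrees.

Consider the coefficient of $T_{\nu_1}\cdots T_{\nu_l}$ in $\pi_T(\mu h^*)$. Set $\delta=\delta_{\nu_1}+\cdots+\delta_{\nu_l}$, and write
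$$\mu\mu_{\nu_1}\cdots\mu_{\nu_l}=\mu_0X^{b_1}(XY)^{b_2}Z^{b_3},\qquad\mu_0\in\mathcal M,\quad b_1,b_2,b_3\ge0.$$
By homogeneity, this coefficient is $\mu_0X^{\deg_Yh+b_1+b_2}$ times a combination of standard monomials of degree $j-\delta+b_2+b_3$. By Proposition \ref{stair}(ii), it lies in $R$ if $b_1+b_2\ge2\delta$.

Suppose that $l'$ of the factors $\mu_{\nu_i}$ are of the first kind. By the divisibility assumption on the $\eta_\nu$, they contribute at least $l'+2\lfloor2l'/3\rfloor$ to $b_1+b_2$. This number is at least $2l'$ if $l'\ne1$, and it is $2l'-1$ if $l'=1$. Each factor of the second kind contributes at least $2\delta_\nu+1$. Hence $b_1+b_2\ge2\delta$ unless $l=l'=1$. Thus only the linear terms of the first kind survive in $C_0$.

To compute them, write $h=\sum h_iF^iG^{t-i}$, and replace $F,G$ by the generators of $\widetilde J_T$. The result, multiplied by $\mu X^{\deg_Yh}$, is killed by $\pi_T$. Comparing the coefficients of $T_\nu$, we obtain
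$$\bar\pi(\mu h^*)=-\sum_{\nu=1}^r\mu\,\eta_\nu X^{\deg_Yh+1}\partial_{c_\nu}h\quad\text{in }C_0.$$
If $\deg_Yh>0$, this is zero by Proposition \ref{stair}(iii). Otherwise $h^*$ is a multiple of $Z^{j_0}$, and Proposition \ref{stair}(i), (iv) give
$$\bar\pi(\mu Z^{j_0})=-\kappa\,\mu\,\eta(t)Xw.$$

{\bf Step 4}: Computation of the depth.
\smallskip

By Proposition \ref{stair}(i), we have $Z^3w\in J^t$, and the normal form of $Yw$ has $Y$-degree at most $2$. Hence $Xw\in C_0$ is killed by $X$, $XY$ and $Z^3$. The elements $\mu XZ^iw$, with $\mu\in\mathcal M$ and $0\le i\le2$, belong to the monomial basis of $C_0$. So $R\,Xw\cong H$, and the remaining basis monomials span a free $A$-complement. By Steps 2 and 3,
\begin{equation}\label{coker}
C\cong H/\eta(t)H\ \oplus\ (\text{a free $A$-module}).
\end{equation}

Let $g=(G^t)^*$ or $g=Z^{j_0+3}$. Then $\bar\pi(g)=0$, so $g-\pi(g)\in P$. Moreover, $\pi(g)$ has smaller weight than $g$. Modulo $x$, these two elements $g$ are non-zero scalar multiples of a power of $y$ and of a power of $z$. It follows that $R/(P,x,u_1,\dots,u_{m-1})$ has finite length.

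Let $\mm$ be the maximal homogeneous ideal of $R$, and let $\mathfrak u=(u_1,\dots,u_{m-1})$. We have $H^0_{(x)}(R/P^{(t)})=0$ and $H^1_{(x)}(R/P^{(t)})=C$. Therefore
$$H^i_\mm(R/P^{(t)})=H^i_{(x)+\mathfrak u}(R/P^{(t)})\cong H^{i-1}_{\mathfrak u}(C).$$
The free summand in \eqref{coker} only contributes to $H^{m-1}_{\mathfrak u}(C)$. Hence
$$\depth R/P^{(t)}=1+\depth_AH/\eta(t)H=m-\pd_AH/\eta(t)H$$
by the Auslander--Buchsbaum formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ubiquity for prime ideals}

It remains to choose $\eta(t)$. Let $A$ be as in Section 3. Set $L=(m+1)^2$, let $b\ge L$, and put $E=A[x,y]/(x^m,y^b)$. Define $g_0=1$, $g_0'=0$, and for $1\le r\le m-1$,
$$g_r=\sum_{i=1}^ru_ix^{i-1}y^{r-i},\qquad g_r'=x\,(u_1y^m)^m\,y^{m-r}g_r.$$
These are forms of degrees $r$ and $L$. We give the zero module projective dimension $0$.

\begin{lem}\label{forms}
For $0\le r,s\le m-1$ we have $\pd_AE/g_rE=\pd_AE/g_r'E=r$ and $g_s'\in xg_rE$.
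\end{lem}

\begin{proof}
The case $r=0$ is clear. Let $r\ge1$. Both modules are extended from $k[u_1,\dots,u_r]$, so their projective dimension is at most $r$. They are direct sums of their components with respect to the degree in $x,y$. The components of degree $m+b-2$ are $A/(u_1,\dots,u_r)$ and $A/u_1^m(u_1,\dots,u_r)$, and both have projective dimension $r$.

Since $g_r\equiv u_1y^{r-1}\bmod x$ and $x^m=0$, the element $g_r$ divides $(u_1y^{r-1})^m$ in $E$. This gives the last assertion.
\end{proof}

\begin{thm}\label{prime}
Let $k$ be a field that is not algebraic over a finite field. Let $\phi$ be an asymptotically periodic function with values in $\{1,\dots,m\}$, and let $R$ be the polynomial ring in $m+2$ variables over $k$. There is a homogeneous, geometrically prime ideal $P\subset R$ of height two such that $\depth R/P^{(t)}=\phi(t)$ for all $t\ge1$.
\end{thm}

\begin{proof}
For $m=1$ take $P=(x,y)\subset k[x,y,z]$. Let $m\ge2$. The field $k$ contains $\QQ$ or a rational function field $\FF_\ell(\xi)$. Since the ideals of Theorem \ref{key} keep their properties under field extension, we may assume that $k$ is one of these fields. We use the $2$-adic or the $\xi$-adic absolute value.

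Set $\psi=m-\phi$. Choose $p,t_0\ge1$ and a function $r:\ZZ\to\{0,\dots,m-1\}$ of period $p$ such that $\psi(t)=r(t)$ for $t>t_0$. Let $\omega=1+2^N$ or $\omega=1+\xi^N$. We take $N$ so large that Proposition \ref{base} applies to $p$, $M=t_0+3$ and the elements $1,\omega,\dots,\omega^{t_0+2}$. Put
$$c(t)=\prod_{i=-1}^{t_0}(\omega^t-\omega^i),\qquad c_s(t)=\prod_{\substack{-1\le i\le t_0\\ i\ne s}}(\omega^t-\omega^i)\quad(1\le s\le t_0),$$
and
$$f(t)=c(t)\,z^{L-r(t)}g_{r(t)}+\sum_{s=1}^{t_0}c_s(t)\,g'_{\psi(s)}.$$
Then $f(t)$ is a form of degree $L$ whose coefficients are admissible functions of $t$. Set
$$a=3mL,\qquad b=3a+L-m,\qquad\eta(t)=x^{a-m}y^{10a-b}f(t).$$
The form $\eta(t)$ has degree $8a$ and is divisible by $x^{2a/3}y^{20a/3}$, so Theorem \ref{key} applies. The submodule $x^{a-m}y^{10a-b}H\cong E[z]/(z^{27a})$ has a free $A$-complement in $H$. Thus it suffices to show that
$$M_t=E[z]/(z^{27a},f(t))$$
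has projective dimension $\psi(t)$ over $A$. Note that $\omega$ has infinite order.
\smallskip

{\bf Case 1}: $t\le t_0$. Then $f(t)$ is a non-zero scalar times $g'_{\psi(t)}$, and Lemma \ref{forms} applies.
\smallskip

{\bf Case 2}: $t>t_0$. Then $c(t)\ne0$. Write $r=r(t)$. By Lemma \ref{forms} we have $f(t)=c(t)g_r\Phi$ in $E[z]$, where $\Phi=z^{L-r}+g$ with $g\in xE$. Since $g^m=0$, the polynomial $\Phi$ divides $z^{m(L-r)}$. So $z^{27a}=\Phi\Psi$ for a monic $\Psi\in E[z]$ of positive degree. We get an exact sequence
$$0\to E[z]/(\Psi,g_r)\xrightarrow{\ \Phi\ }M_t\to E[z]/(\Phi)\to0.$$
The last term is free over $A$, and the first is a direct sum of $\deg\Psi$ copies of $E/g_rE$. Hence $\pd_AM_t=r=\psi(t)$.
\end{proof}

Theorem \ref{key} is not restricted to periodic patterns. With a variant of Lech's recurrence sequence \cite{Le}, it gives a space curve whose symbolic depth function is not asymptotically periodic; compare \cite[Question 6.8]{NT}.

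\begin{ex}
Let $k=\FF_\ell(\xi)$ and $q=\xi^N$ with $N\gg0$. Set
$$b(t)=(1+q+q^2)^t-(1+q^2)^t-(1+q)^t+1.$$
Then $b(1)=0$ and $b(\ell t)=b(t)^\ell$. If $t>1$ is prime to $\ell$, then $b(t)$ has leading term $tq^{2t-1}\ne0$. So the positive zeros of $b$ are the powers of $\ell$. The function $c(t)=b(t)\big((1+q)^{t+1}-1\big)$ is admissible with $p=1$ and $M=8$. Apply Theorem \ref{key} with $m=2$, $a=3$ and $\eta(t)=c(t)u_1x^2y^{21}$. We obtain a geometrically integral curve in $\mathbb P^3_k$ such that $R/P^{(t)}$ is Cohen--Macaulay if and only if $t$ is a power of $\ell$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Primary ideals over an arbitrary field}

This section does not depend on the previous ones. We first encode an asymptotically periodic function by arithmetic progressions in a finite cyclic group.

Let $\psi(t)$ have period $p\ge2$ for $t\ge t_0\ge1$. Set $q=(p+1)t_0$, $D=pq$ and
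$$T_t=\{t-1+pi\mid0\le i<t\}\subseteq\ZZ/D.$$
We call a triple $(i,i',r)$ {\em active} at $t$ if $i\in T_t$ and $i'\notin T_t$.

\begin{lem}\label{triples}
Consider the triples $(s-1,s-1-p,\psi(s))$ for $1\le s<q$, and the triples $(i,i+1,\psi(i+1))$ for $q\le i<q+p$. For every $t\ge1$ at least one of them is active, and every active one has last entry $\psi(t)$.
\end{lem}

\begin{proof}
For $t\ge q$, the set $T_t$ is the whole coset of $t-1$ modulo $p$. For $t<q$, it is a proper arc of this coset, and $t-1$ is its only element $i$ with $i-p\notin T_t$. So a triple of the first type is active exactly at $t=s$.

A triple of the second type is active if and only if $i\in T_t$. For each $t\ge q$ this holds for one of them. Conversely, $i\in T_t$ implies $t\equiv i+1\bmod p$. It also implies $t\ge t_0$, because $T_t\subseteq\{0,\dots,q-1\}$ for $t<t_0$, while $q\le i<D$. Hence $\psi(t)=\psi(i+1)$.
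\end{proof}

\begin{thm}\label{primary}
Let $k$ be any field, and let $\phi$ be an asymptotically periodic function with values in $\{1,\dots,m\}$. Let $R=k[x,y,z,u_1,\dots,u_{m-1}]$. There is a homogeneous $(x,y)$-primary ideal $I\subset R$ such that $\depth R/I^{(t)}=\phi(t)$ for all $t\ge1$.
\end{thm}

\begin{proof}
Let $A=k[z,u_1,\dots,u_{m-1}]$, and let $K$ be its fraction field. Let $(i_\nu,i'_\nu,r_\nu)$ be the triples of Lemma \ref{triples} for $\psi=m-\phi$. Choose integers $e$ and $j_\nu$ such that the intervals $\{j_\nu,\dots,j_\nu+r_\nu\}$ partition $\{2,\dots,e-1\}$. Set
$$n=De,\qquad g=v^n-z^n,\qquad\Lambda=K[v]/(g),\qquad\sigma=(v/z)^e\in\Lambda.$$
Then $\sigma^D=1$, and the elements $v^j\sigma^i$, $0\le j<e$, $i\in\ZZ/D$, form a $K$-basis of $\Lambda$. Let $\Lambda_0$ be the span of all $\sigma^i$ and $v\sigma^i$. Let $N_{\nu,i}$ be the span of
$$b_0=v^{j_\nu}\sigma^{i-1}\quad\text{and}\quad b_l=v^{j_\nu+l}\sigma^i\quad(1\le l\le r_\nu),$$
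and let $N'_{\nu,i}$ be its hyperplane spanned by the elements $b_l-u_l^{\,l}b_0$. We have $\Lambda=\Lambda_0\oplus\bigoplus_{\nu,i}N_{\nu,i}$, and multiplication by $\sigma$ raises the index $i$ by one. Put
$$U=K\sigma+K\sigma^{p+1},\qquad W=\Lambda_0+\sum_\nu\big(N'_{\nu,-i_\nu}+N_{\nu,-i'_\nu}\big).$$
Note that $U^{t-1}$ is spanned by the $\sigma^i$ with $i\in T_t$.

Let $Y=y^2$ and $S=K[x,Y]$, graded by the degree in $x,Y$. Identify $S_j$ with $K[v]_{\le j}$ by $v=Y/x$. For a subspace $V\subseteq\Lambda$, let $[V]_j$ be its preimage in $S_j$. Since $U+vU\subseteq W$, the space
$$J=[U]_{2n}\oplus[W]_{2n+1}\oplus S_{\ge2n+2}$$
is an ideal of $S$. Set $I=JK[x,y]\cap R$. Then $I$ is $(x,y)$-primary, and $I^{(t)}=J^tK[x,y]\cap R$. In the standard grading of $R$ we have $\deg v=1$ and $\deg\sigma=0$. So $g$ and the given spanning elements of $U$ and $W$ are homogeneous. After clearing denominators, we see that $I$ is an isolated primary component of a homogeneous ideal. Hence $I$ is homogeneous.
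\medskip

\noindent{\bf Claim.} $J^t=[U^t]_{2nt}\oplus[U^{t-1}W]_{2nt+1}\oplus S_{\ge2nt+2}$.

\begin{proof}[Proof of the Claim]
It suffices to show that $[U]_{2n}[V]_j=[UV]_{j+2n}$ for all $j\ge2n$ and all subspaces $V$. The space $[U]_{2n}K[v]_{\le j-n}$ contains $gK[v]_{\le j}$ and maps onto $\sigma\Lambda=\Lambda$. So it equals $K[v]_{\le j+n}$. Since $[V]_j\supseteq gK[v]_{\le j-n}$, the product $[U]_{2n}[V]_j$ contains all multiples of $g$ in $S_{j+2n}$. It also maps onto $UV$, which proves the equality.
\end{proof}

As an $A$-module, $R/I^{(t)}$ is the direct sum over $j$ of two copies of the image of $A[v]_{\le j}$ in $S_j/(J^t)_j$. This image is free for $j<2nt$, and zero for $j>2nt+1$. In the two remaining degrees it is the image of
$$\mathcal L=\bigoplus_{0\le j<e,\ 0\le i<D}A\,z^{ei}v^j\sigma^i$$
in $\Lambda/U^t$ or in $\Lambda/U^{t-1}W$. The first image is free, because $U^t$ is spanned by basis vectors.

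Both $\mathcal L$ and $U^{t-1}W$ are compatible with the decomposition $\Lambda=\Lambda_0\oplus\bigoplus N_{\nu,i}$. The space $U^{t-1}W$ contains $\Lambda_0$, and its component in $N_{\nu,i}$ is $0$, $N'_{\nu,i}$ or $N_{\nu,i}$. Only the middle case can give a non-free summand. In that case we identify $N_{\nu,i}/N'_{\nu,i}$ with $K$ by $b_0\mapsto1$ and $b_l\mapsto u_l^{\,l}$. For $1\le i<D$, the image of $\mathcal L\cap N_{\nu,i}$ is the principal ideal $(z^{e(i-1)})$. For $i=0$ it is the complete intersection
$$(z^{e(D-1)},u_1,u_2^2,\dots,u_{r_\nu}^{r_\nu}),$$
an ideal of projective dimension $r_\nu$. The component of $U^{t-1}W$ in $N_{\nu,0}$ equals $N'_{\nu,0}$ when the $\nu$-th triple is active at $t$. Otherwise it equals $0$ or $N_{\nu,0}$.

By Lemma \ref{triples}, we conclude that $\pd_AR/I^{(t)}=\psi(t)$. Since $R/I^{(t)}$ is a finite graded $A$-module, its depth is $m-\psi(t)=\phi(t)$.
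\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Number of variables and projective dimension}

Taking $m=\max\phi+1$ in Theorem \ref{primary} answers \cite[Question 6.5]{NT} affirmatively over every field. The choice $m=\max\phi$ is optimal, by the following observation.

\begin{lem}\label{principal}
Let $I\ne0$. If $\pd I^{(t)}=0$ for one $t\ge1$, then $\pd I^{(t)}=0$ for all $t\ge1$.
\end{lem}

\begin{proof}
A free ideal is principal. So all minimal primes of $I$ have height one. Since $R$ is factorial, every symbolic power of $I$ is then principal.
\end{proof}

\begin{thm}\label{variables}
Let $k$ be any field, and let $\phi$ be a non-constant asymptotically periodic positive function. The least number of variables of a polynomial ring over $k$ in which $\phi$ is a symbolic depth function is $\max\phi+2$.
\end{thm}

\begin{proof}
This number suffices by Theorem \ref{primary}. Suppose that $I\subset R$ has symbolic depth function $\phi$. Then $I\neq0$, and $\pd I^{(t)}=\dim R-\phi(t)-1$ is not constant. By Lemma \ref{principal} it is always positive. Hence $\dim R\ge\phi(t)+2$ for all $t$.
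\end{proof}

\begin{thm}\label{pd}
Let $k$ be any field, and let $\psi$ be an asymptotically periodic non-negative function. There is a non-zero proper homogeneous ideal $I$ in a polynomial ring over $k$ with $\pd I^{(t)}=\psi(t)$ for all $t\ge1$ if and only if $\psi$ is identically zero or everywhere positive.

In the second case, $I$ can be chosen of height two in $\max\psi+2$ variables. If $k$ is not algebraic over a finite field, then $I$ can in addition be chosen geometrically prime.
\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{principal}, and principal ideals give $\psi=0$. Let $\psi$ be positive, and set $m=\max\psi$. Then $\phi=m+1-\psi$ takes values in $\{1,\dots,m\}$. The ideal given by Theorem \ref{primary} or Theorem \ref{prime} satisfies $\pd I^{(t)}=(m+2)-\phi(t)-1=\psi(t)$.
\end{proof}

In particular, for a non-constant $\psi$, the least additive constant in \cite[Theorem 6.3]{NT} is $1-\min\psi$.

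If $k$ is algebraic over a finite field, then $F^s\equiv1\bmod G$ for some $s>0$, so Proposition \ref{base}(ii) cannot hold. This leaves the following case open.

\begin{quest}
Does Theorem \ref{prime} hold over finite fields, or over their algebraic closures?
\end{quest}

\begin{thebibliography}{HNTT}

\bibitem[CS]{CS} S.D. Cutkosky and V. Srinivas, {\em On a problem of Zariski on dimensions of linear systems}, Ann. of Math. 137 (1993), 531--559.

\bibitem[Gr]{Gr} W.B. Gragg, {\em The Pad\'e table and its relation to certain algorithms of numerical analysis}, SIAM Rev. 14 (1972), 1--62.

\bibitem[HNTT]{HNTT} H.T. H\`a, H.D. Nguyen, N.V. Trung and T.N. Trung, {\em Depth functions of powers of homogeneous ideals}, Proc. Amer. Math. Soc. 149 (2021), 1837--1844.

\bibitem[HT]{HT} H.T. H\`a and N.V. Trung, {\em Depth functions and symbolic depth functions of homogeneous ideals}, arXiv:2106.08203.

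\bibitem[HTr]{HTr} H.T. H\`a and T.N. Trung, {\em The regularity function of symbolic powers of homogeneous ideals}, arXiv:2612.09107.

\bibitem[HH]{HH} J. Herzog and T. Hibi, {\em The depth of powers of an ideal}, J. Algebra 291 (2005), 534--550.

\bibitem[Jo]{Jo} J.-P. Jouanolou, {\em Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Le]{Le} C. Lech, {\em A note on recurring series}, Ark. Mat. 2 (1953), 417--421.

\bibitem[NT]{NT} H.D. Nguyen and N.V. Trung, {\em Depth functions of symbolic powers of homogeneous ideals}, Invent. Math. 218 (2019), 779--827; arXiv:1907.06468.

\bibitem[Za]{Za} O. Zariski, {\em The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76 (1962), 560--615.

\end{thebibliography}

\end{document}
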